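\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{assumption}{Assumption [KPP]}
\numberwithin{equation}{section}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\fL}{(-\Delta)^s}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[KPP steady states in general domains]{Uniqueness and non-uniqueness of KPP steady states for Dirichlet problems of the Laplacian and the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for which reactions of strong KPP type the Dirichlet problem for $\fL u=f(u)$, $0<s\le 1$, has at most one bounded positive solution in every domain of $\Rd$. Under a mild regularity condition on $f$ the answer is an integral test, which for $f(u)=u-u^p$ reads $(d-2s)p\le d+2s$. For the Laplacian this settles a question left open by Berestycki and Graham: uniqueness always holds in the plane, and it can fail in uniformly smooth domains of every dimension $d\ge3$. When $f'(1)<0$, we also show that in a given domain it fails for at most countably many reaction rates. The proofs are based on Feynman-Kac semigroups.
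\end{abstract}

\maketitle

\section{Introduction and statement of results}

The purpose of this paper is to decide when a reaction-diffusion equation of KPP type has at most one positive steady state, whatever the domain in which it is posed. The available uniqueness proof for general domains rests on maximum principles and needs a spectral gap at infinity. We follow instead the path integration method by which Biswas and L\H{o}rinczi \cite{BL} treated the Ambrosetti-Prodi problem in bounded domains. Its key idea is to read a semilinear equation as an identity for a Feynman-Kac semigroup, whose potential accounts for the nonlinearity. This requires neither a gap nor a regular boundary, it covers the Laplacian and its fractional powers at once, and it allows us to treat the domain itself as an unknown. We describe the problem and the results in this section, and give the proofs in Section~\ref{S2}.

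Let $f(0)=f(1)=0$ and let $q\mapsto f(q)/q$ be strictly decreasing. Such a reaction is said to be of strong KPP type, the model case being $f(q)=q(1-q)$. Consider the bounded solutions of
\begin{equation}\label{classical}
-\Delta u=f(u)\ \text{ in } D,\qquad u>0\ \text{ in } D,\qquad u=0\ \text{ on }\partial D.
\end{equation}
If $D$ is a bounded smooth domain with principal Dirichlet eigenvalue $\lambda^*(D)$, then by the results of Berestycki \cite{Be} and of Brezis and Oswald \cite{BO},
\begin{enumerate}
\item[(1)] there is no solution when $f'(0)\le\lambda^*(D)$,
\item[(2)] there is exactly one solution when $f'(0)>\lambda^*(D)$.
\end{enumerate}

Unbounded domains have proved more difficult. Berestycki, Hamel and Rossi \cite{BHR} obtained uniqueness for heterogeneous equations in $\Rd$ under spectral conditions at infinity, and half-spaces are treated in \cite{BG1}. General uniformly smooth domains were taken up by Berestycki and Graham \cite{BG2}. They proved that \eqref{classical} has at most one solution, provided $f'(0)$ lies outside the closure of the set of principal eigenvalues of the connected limits of translates of $D$. They left open whether this condition can be dropped, and this is the problem we address. For further uniqueness and multiplicity results in unbounded domains, mainly for other classes of reactions, see \cite{BG3,BGW,Ji}, and for fractional diffusion in bounded or periodic media see \cite{BRR}.

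Throughout, $d\ge2$, $s\in(0,1]$, and a domain is any non-empty connected open subset of $\Rd$. We study the bounded solutions of
\begin{equation}\label{P}\tag{$P$}
\fL u=f(u)\ \text{ in } D,\qquad u>0\ \text{ in } D,\qquad u=0\ \text{ in } D^c .
\end{equation}
Let $(X_t)_{t\ge0}$ be the L\'evy process with generator $-\fL$, and let $\tau_D=\inf\{t\ge0: X_t\notin D\}$. For a bounded Borel potential $V$, the Feynman-Kac semigroup is
$$
T^{D,V}_t\varphi(x)=\Exp^x\Big[e^{-\int_0^tV(X_r)\,dr}\varphi(X_t)\Ind_{\{t<\tau_D\}}\Big].
$$
Its norm on $L^2(D)$ is $e^{-t\lambda^*(D,V)}$, where $\lambda^*(D,V)$ is the bottom of the Dirichlet spectrum of $\fL+V$. We omit $V$ from the notation when $V=0$. Given a bounded Borel function $F$, by a \emph{solution} of $\fL u+Vu=F$ in $D$ we always mean a semigroup solution, that is, a bounded Borel function $u$, vanishing in $D^c$, such that
\begin{equation}\label{sol}
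u(x)=T^{D,V}_tu(x)+\int_0^tT^{D,V}_rF(x)\,dr,\qquad x\in D,\ t>0 .
\end{equation}
In smooth domains the solutions of \eqref{P} in this sense are exactly the bounded classical solutions, see Remark~\ref{Rclass}.

We begin with two results on linear equations. The first says that the size of a positive eigenfunction can be prescribed by a suitable choice of the domain. Write
$$
\jb{x}=(1+|x|^2)^{1/2},\qquad \beta=\frac{d-s}{2},
$$
and call $\omega:[1,\infty)\to(0,\infty)$ \emph{admissible} if $\omega(r)$ is non-increasing and $r^\beta\omega(r)$ is non-decreasing. A domain is \emph{uniformly smooth} if it is uniformly of class $C^m$ for every $m$.

\begin{theorem}\label{T1}
Let $\lambda>1+\lambda^*(B_{1/4})$. There exist $r_0\in(0,\frac18)$ and $0<c_1\le C_1$, depending only on $d,s,\lambda$, with the following property. For every admissible $\omega$ and every Borel function $V:\Rd\to[0,1]$ there are a uniformly smooth domain $D$ and a solution $h$ of
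$$
\fL h+Vh=\lambda h\ \text{ in } D,\qquad h>0\ \text{ in } D,
$$
for which the following hold.
\begin{itemize}
\item[(a)] We have $h(x)\le C_1\omega(\jb x)$ in $\Rd$, and $h\ge c_1\omega(\jb k)$ in $B_{r_0}(k)$ for every $k\in\Zd$.
\item[(b)] Suppose that $d>2s$ and
\begin{equation}\label{trans}
\sum_{n\ge0}2^{-(d-2s)n}\omega(2^n)^{-2}<\infty .
\end{equation}
Then for every bounded Borel function $U\ge0$ with $\int Uh^2\,dx<\infty$ there is a solution $h_U$ of $\fL h_U+(V+U)h_U=\lambda h_U$ in $D$, such that $0<h_U\le h$ in $D$ and $\sup_D h_U/h=1$.
\end{itemize}
\end{theorem}

The second is an integral form of the maximum principle, valid in every domain. For a bounded continuous function $\phi$ on $\Rd$ put
$$
\Gamma\phi(x)=\sup_{t>0}\frac1{2t}\,\Exp^x\big[(\phi(X_t)-\phi(x))^2\big].
$$

\begin{theorem}\label{T2}
Let $D$ be a domain, let $W,F$ be bounded Borel functions with $\lambda^*(D,W)\ge0$, and let $\zeta$ be a solution of $\fL\zeta+W\zeta=-F$ in $D$. Then for every bounded continuous $\phi\in L^2(\Rd)$,
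\begin{equation}\label{cacc}
\int F\zeta^+\phi^2\,dx\le\int(\zeta^+)^2\,\Gamma\phi\,dx .
\end{equation}
In particular, if $F\ge c\zeta$ on $\{\zeta>0\}$ for a constant $c>0$, then $\zeta\le0$.
\end{theorem}

The reactions we consider are the following.

\begin{assumption}
The function $f\in C^1([0,\infty))$ satisfies
\begin{enumerate}
\item[(1)] $f(0)=f(1)=0$, and $f<0$ on $(1,\infty)$,
\item[(2)] $q\mapsto f(q)/q$ is strictly decreasing on $(0,1]$.
\end{enumerate}
\end{assumption}

Under this assumption we write
$$
\lambda=f'(0),\qquad f(q)=(\lambda-g(q))\,q,\qquad g(0)=0,
$$
so that $g$ is a continuous increasing bijection of $[0,1]$ onto $[0,\lambda]$. We say that $f$ is \emph{regular} if for some $\delta\in(0,1]$
\begin{equation}\label{reg}
q\mapsto q^{-\delta}g(q)\ \text{ is non-decreasing on }(0,1].
\end{equation}
For $d>2s$ define
$$
I(f)=\int_0^1\left(\frac{f'(0)q-f(q)}{q^{\frac{d+2s}{d-2s}}}\right)^{\frac{d-2s}{2(d-s)}}\frac{dq}{q}.
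$$
The only case with $d\le 2s$ is that of the Laplacian in the plane. Our main result is the following.

\begin{theorem}\label{T3}
Let Assumption [KPP] hold.
\begin{itemize}
\item[(a)] Suppose either that $d=2$ and $s=1$, or that $d>2s$, $f$ is regular and $I(f)=\infty$. Then in every domain $D$, problem \eqref{P} has exactly one solution if $f'(0)>\lambda^*(D)$, and no solution if $f'(0)\le\lambda^*(D)$.
\item[(b)] Suppose that $d>2s$ and $I(f)<\infty$. Then there is a uniformly smooth domain $D$ with $f'(0)>\lambda^*(D)$, in which \eqref{P} has a continuum of solutions, all tending to zero at infinity. There is also such a domain with $f'(0)=\lambda^*(D)$.
\end{itemize}
\end{theorem}

For $f(q)=q-q^p$, $p>1$, uniqueness therefore holds in all domains if and only if
$$
(d-2s)\,p\le d+2s .
$$
Thus the Sobolev exponent is critical, although the power is an absorption term. For the Laplacian, Fisher's reaction $q(1-q)$ gives uniqueness in all domains precisely when $d\le6$, and the cubic reaction $q-q^3$ precisely when $d\le4$. The reaction $q-q^6$ shows that the spectral condition of \cite{BG2} cannot be dropped in any dimension $d\ge3$, and that both (1) and (2) above can fail. The test also detects logarithmic corrections: if $f(q)=q-q^{\frac{d+2s}{d-2s}}(1-\log q)^{-b}$ on $(0,1]$, with $b>0$, then uniqueness holds in all domains if and only if $b\le\frac{2(d-s)}{d-2s}$.

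Our last result shows that non-uniqueness is exceptional, whatever the value of $I(f)$.

\begin{theorem}\label{T4}
Let Assumption [KPP] hold with $f'(1)<0$, and let $D$ be any domain. Denote by $(P_\mu)$ the problem \eqref{P} with $\mu f$ in place of $f$. If $0<\mu<\mu'$, $v$ solves $(P_\mu)$ and $u$ solves $(P_{\mu'})$, then $v\le u$. Consequently, $(P_\mu)$ has more than one solution for at most countably many $\mu>0$.
\end{theorem}

\begin{remark}
Several ingredients have antecedents. From \cite{BL} we take the use of semigroup solutions for semilinear Dirichlet problems, in combination with principal eigenvalues, fixed point arguments and monotone iteration. Inequality \eqref{cacc} is a semigroup version of the Caccioppoli inequality behind the Liouville theorem of \cite{BCN}, and the use of an absorption term to close such an estimate is familiar from \cite{Br}. Choosing a positive solution first and fitting the operator to it is the idea of the counterexamples in \cite{GG,Ba}, where the potential is free. Theorem~\ref{T1}(b) is in the spirit of criticality theory \cite{Pi} and of resistance estimates for networks \cite{LP}, and continua of entire solutions for small absorption coefficients go back to \cite{Ni}. As far as we know, the construction of the domain in Theorem~\ref{T1} is new, and so are Theorems~\ref{T3} and \ref{T4}, also for $s=1$. We do not treat the Robin problem, which is also considered in \cite{BG2}, nor non-regular reactions with $I(f)=\infty$.
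\end{remark}

The two parts of Theorem~\ref{T3} are governed by the same balance. Condition \eqref{trans} requires $h$ to decay slowly enough for the associated ground state process to be transient, while the nonlinearity is a small perturbation only if $h$ decays fast enough. We show that the two requirements are compatible when $I(f)<\infty$. When $I(f)=\infty$, the terms of the series \eqref{trans} provide the weights of a test function in \eqref{cacc}, which yields uniqueness.

\section{Proofs}\label{S2}

\subsection{Preliminaries}
The letters $c,C$ denote positive constants which may change from line to line, and $(\varphi,\psi)=\int\varphi\psi\,dx$. We use the following standard facts, for which we refer to \cite{CZ} when $s=1$, and to \cite{CS,BGR} when $s<1$. The density $p_t$ of $X_t-X_0$ satisfies
\begin{equation}\label{heat}
p_t(y)\le C\min\big\{t^{-\frac d{2s}},\,t|y|^{-d-2s}\big\},\qquad \int_{|y|\le r}|y|^2p_t(y)\,dy\le Ctr^{2-2s}.
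\end{equation}
The operator $T^D_t$ has a symmetric kernel $p^D_t(x,y)\le p_t(x-y)$, which increases with $D$ and is continuous and strictly positive on $(0,\infty)\times D\times D$. The operator $T^{D,V}_t$ has a symmetric kernel satisfying
$$
e^{-t\sup V}p^D_t\le p^{D,V}_t\le e^{-t\inf V}p^D_t,
$$
and the semigroup is strongly continuous on $L^1(D)$ and on $L^2(D)$. A bounded domain has a bounded positive principal eigenfunction. If bounded domains $D_n\Subset D_{n+1}$ exhaust $D$, then $\lambda^*(D_n)\to\lambda^*(D)$, and by quasi-left continuity
\begin{equation}\label{exhaust}
\tau_{D_n}\uparrow\tau_D\quad\text{almost surely}.
\end{equation}
Finally, let $s<1$, and let $O_1,O_2\subset D$ be open sets at a positive distance from each other. Then by \cite[Lem.~2]{BGR}, for $x\in O_1$ and $y\in O_2$,
\begin{equation}\label{jump}
p^D_1(x,y)\ge c(d,s)\,\Prob^x(\tau_{O_1}>1)\,\Prob^y(\tau_{O_2}>1)\inf_{x'\in O_1,\,y'\in O_2}|x'-y'|^{-d-2s}.
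\end{equation}

For $\kappa>\norm V_\infty$ write $R^V_\kappa=\int_0^\infty e^{-\kappa t}T^{D,V}_t\,dt$, and put $R_\kappa=R^0_\kappa$.

\begin{lemma}\label{Lbasic}
Let $V,V',F,u$ be bounded Borel functions, with $u=0$ in $D^c$, and let $\kappa>\norm V_\infty$.
\begin{itemize}
\item[(1)] The function $u$ solves $\fL u+Vu=F$ if and only if $u=R^V_\kappa(F+\kappa u)$.
\item[(2)] In that case $u$ also solves $\fL u+V'u=F+(V'-V)u$, and it is continuous in $D$.
\item[(3)] If $u$ solves $\fL u+Vu=0$ and $u>0$ in $D$, then $\lambda^*(D,V)\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $T_t=T^{D,V}_t$. The Laplace transform of \eqref{sol} gives one implication in (1). Conversely, if $u=R^V_\kappa\psi$ with $\psi=F+\kappa u$, then $e^{-\kappa t}T_tu=\int_t^\infty e^{-\kappa r}T_r\psi\,dr$. Hence $t\mapsto T_tu(x)$ is absolutely continuous, with derivative $\kappa T_tu(x)-T_t\psi(x)=-T_tF(x)$, which is \eqref{sol}.

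The first claim in (2) follows from (1) and the identity $R^V_\kappa=R^{V'}_\kappa+R^{V'}_\kappa(V'-V)R^V_\kappa$, with $\kappa$ large. For the second take $V'=0$, and recall that $T^D_t$ maps bounded functions to functions continuous in $D$.

In (3) we have $T_tu=u$. For $\varphi\in L^2(D)$ the Cauchy-Schwarz inequality gives $(T_t\varphi)^2\le u\,T_t(\varphi^2/u)$. Integrating and using symmetry, we get $\norm{T_t\varphi}_2\le\norm\varphi_2$.
\end{proof}

From now on we move bounded terms between the potential and the right hand side without comment.

\begin{remark}\label{Rclass}
A bounded classical solution of \eqref{P} which is continuous in $\Rd$ satisfies \eqref{sol}, by It\^o's formula and \eqref{exhaust}, as in \cite[Lem.~2.1]{BL}. Conversely, a semigroup solution satisfies the equation in the sense of distributions, and is classical in $D$ by interior regularity, since $f\in C^1$. Moreover, $u(x)\le C\,\Prob^x(\tau_D>t)+Ct$ for all $t>0$. Hence $u$ vanishes continuously at every regular boundary point, and thus on all of $\partial D$ when $D$ is smooth.
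\end{remark}

\subsection{Proof of Theorem~\ref{T1}}
The domain will be a thin periodic network, with a room of adjustable size at each point of $\Zd$. A fixed point argument shrinks the rooms in which the eigenfunction is too large and enlarges those in which it is too small.

Put $Q_k=k+[-\frac12,\frac12)^d$ and $w_k=\omega(\jb k)$, $k\in\Zd$. Admissibility gives
\begin{equation}\label{adm}
\omega(r')\le\omega(r)\max\{1,r/r'\}^\beta,\qquad r,r'\ge1 .
\end{equation}
In particular, $\omega(\jb x)$ is comparable to $w_k$ on $Q_k$. Also,
$$
\sum_{j\in\Zd}\jb{k-j}^{-d-2s}w_j\le C(d,s)\,w_k .
$$
Indeed, $w_j\le2^\beta w_k$ when $\jb j\ge\jb k/2$. For the other $j$ we have $|k-j|\ge\jb k/2$, so they contribute at most $C\jb k^{\beta-d-2s}w_k\sum_{|j|\le\jb k}\jb j^{-\beta}\le Cw_k$. By \eqref{heat}, there is thus a constant $C_0=C_0(d,s,\lambda)$ such that
\begin{equation}\label{upper}
T^{D,V-\lambda}_t\varphi\le C_0w_k\quad\text{in }Q_k,\qquad 1\le t\le2,\ k\in\Zd,
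\end{equation}
for every domain $D$ and every $\varphi\ge0$ with $\int_{Q_j}\varphi\,dx=w_j$ for all $j$.

Next we define a family of domains. The smooth periodic function $G(x)=\sum_{i<j}\sin^2(\pi x_i)\sin^2(\pi x_j)$ vanishes exactly on the connected grid formed by the lines through $\Zd$ parallel to the axes. Let $\Omega$ be the component of $\{G<\eta\}$ containing this grid, where $\eta>0$ is a regular value of $G$, chosen so small that
\begin{equation}\label{thin}
|\Omega\cap Q_0|<1/C_0 .
\end{equation}
Then $\Omega$ is a $\Zd$-periodic domain with smooth boundary. Fix $r_0\in(0,\frac18)$ with $B_{2r_0}(0)\subset\Omega$, and let $\ell=\log\frac1{8r_0}$. Take $\chi\in C_c^\infty(B_{1/3}(0))$ equal to $1$ on $B_{1/4}(0)$, and consider the flow of the vector field $\sum_k\chi(x-k)(x-k)$. It preserves each $Q_k$ and is the identity near $\partial Q_k$. For $\sigma\in\Sigma=[0,\ell]^{\Zd}$ let $\Psi_\sigma$ be the map which agrees on $Q_k$ with this flow at time $\sigma_k$, and define
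$$
D_\sigma=\Psi_\sigma(\Omega).
$$
Each $\Psi_\sigma$ is a diffeomorphism of $\Rd$, and the derivatives of any given positive order of $\Psi_\sigma$ and $\Psi_\sigma^{-1}$ are bounded uniformly in $\sigma$. Hence $D_\sigma$ is a uniformly smooth domain. By construction $B_{2r_0}(k)\subset D_\sigma$ for all $k$, and
\begin{equation}\label{rooms}
D_\sigma\cap Q_k=\Omega\cap Q_k\ \text{ if }\sigma_k=0,\qquad B_{1/4}(k)\subset D_\sigma\ \text{ if }\sigma_k=\ell .
\end{equation}
We give $\Sigma$ the product topology and write $D^r_\sigma=\{x:\dist(x,D_\sigma^c)\ge r\}$.

\begin{lemma}\label{Lgeom}
The domains $D_\sigma$ have the following properties.
\begin{itemize}
\item[(1)] $|Q_k\cap D_\sigma\setminus D^r_\sigma|\to0$ as $r\to0$, uniformly in $k$ and $\sigma$.
\item[(2)] For every $r>0$ there is $c(r)>0$, independent of $\sigma$, such that $p^{D_\sigma}_t(x,y)\ge c(r)$ whenever $1\le t\le2$, $x,y\in D^r_\sigma$ and $|x-y|\le2d$.
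\item[(3)] If $\sigma^n\to\sigma$, then $\Ind_{\{1<\tau_{D_{\sigma^n}}\}}\to\Ind_{\{1<\tau_{D_\sigma}\}}$ holds $\Prob^x$-almost surely, for every $x\in\Rd$.
\end{itemize}
\end{lemma}

\begin{proof}
The maps $\Psi_\sigma$ are uniformly bi-Lipschitz and preserve the cubes. So (1) reduces to the same statement for $\Omega\cap Q_0$, which is clear.

In (2), the points $\Psi_\sigma^{-1}(x)$ and $\Psi_\sigma^{-1}(y)$ lie, after an integer translation, in a compact subset of $\Omega$ depending only on $r$. They are therefore joined by a curve of bounded length whose distance from $\Omega^c$ is bounded below. Applying $\Psi_\sigma$, we find $n$ and $r'>0$, independent of $\sigma,x,y$, and points $x=x_0,x_1,\dots,x_n=y$, with $|x_i-x_{i+1}|\le r'$ and $B_{4r'}(x_i)\subset D_\sigma$. On $B_{r'}(x_i)\times B_{r'}(x_{i+1})$ we have $p^{D_\sigma}_{t/n}\ge p^{B_{4r'}(x_i)}_{t/n}\ge c$, and (2) follows from the Chapman-Kolmogorov equation.

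For (3), note that $\Psi_{\sigma^n}^{-1}\to\Psi_\sigma^{-1}$ locally uniformly. Hence every compact subset of $D_\sigma$ is eventually contained in $D_{\sigma^n}$, and every point outside $\overline{D_\sigma}$ is eventually outside $D_{\sigma^n}$. Write $\tau=\tau_{D_\sigma}$. By \eqref{exhaust}, almost surely on $\{\tau>1\}$ the path stays in a compact subset of $D_\sigma$ up to time $1$, which gives the claim on this event. The event $\{\tau=1\}$ is null, since almost surely $X$ is continuous at time $1$ and $X_1\notin\partial D_\sigma$. On $\{\tau<1\}$ the path almost surely leaves $\overline{D_\sigma}$ before time $1$, by the strong Markov property at $\tau$, the exterior cone condition and the zero-one law. This gives the claim on the remaining event.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(a)]
Let
$$
\mathcal C=\Big\{\varphi\in L^\infty(\Rd):\ 0\le\varphi\le(C_0+1)w_k\text{ in }Q_k\ \text{ and }\int_{Q_k}\varphi\,dx=w_k,\ \text{ for all }k\Big\}.
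$$
This set is non-empty and convex, and it is compact and metrizable in the weak-$*$ topology. For $(\varphi,\sigma)\in\mathcal C\times\Sigma$ put
$$
P_\sigma=T_1^{D_\sigma,V-\lambda},\qquad m_k=\frac1{w_k}\int_{Q_k}P_\sigma\varphi\,dx,
$$
and define
$$
\hat\varphi=\frac{P_\sigma\varphi}{m_k\vee1}+(1-m_k)^+w_k\ \text{ in }Q_k,\qquad \hat\sigma_k=\big((\sigma_k+1-m_k)\vee0\big)\wedge\ell .
$$
By \eqref{upper} we have $(\hat\varphi,\hat\sigma)\in\mathcal C\times\Sigma$. The map $(\varphi,\sigma)\mapsto(\hat\varphi,\hat\sigma)$ is continuous. Indeed, if $(\varphi_n,\sigma^n)\to(\varphi,\sigma)$, then for every $x$
$$
|P_{\sigma^n}\varphi_n(x)-P_\sigma\varphi(x)|\le e^\lambda\norm{\varphi_n}_\infty\Exp^x\big|\Ind_{\{1<\tau_{D_{\sigma^n}}\}}-\Ind_{\{1<\tau_{D_\sigma}\}}\big|+|P_\sigma(\varphi_n-\varphi)(x)| .
$$
The first term tends to zero by Lemma~\ref{Lgeom}(3), and the second because the kernel of $P_\sigma$ is integrable. By bounded convergence each $m_k$ converges, and continuity follows. The Schauder-Tychonoff theorem now yields a fixed point $(\varphi,\sigma)$.

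We claim that at the fixed point $m_k=1$ for all $k$. If $m_k>1$, then $\hat\sigma_k=\sigma_k$ forces $\sigma_k=0$. Since $P_\sigma\varphi$ vanishes outside $D_\sigma$, it follows from \eqref{upper}, \eqref{thin} and \eqref{rooms} that $m_k\le C_0|\Omega\cap Q_0|<1$, a contradiction. Thus $m_k\le1$ for all $k$, and hence $\varphi\ge P_\sigma\varphi$ almost everywhere. If $m_k<1$, then $\sigma_k=\ell$ and $\varphi>0$ almost everywhere in $Q_k$. Let $\Phi$ be the principal eigenfunction of the ball $B=B_{1/4}(k)\subset D_\sigma$. As $V\le1$,
$$
(\varphi,\Phi)\ge(P_\sigma\varphi,\Phi)\ge e^{\lambda-1}(T^B_1\varphi,\Phi)=e^{\lambda-1-\lambda^*(B)}(\varphi,\Phi)>(\varphi,\Phi).
$$
This is again a contradiction, and the claim is proved.

Let $D=D_\sigma$. After a change on a null set we have $\varphi=P_\sigma\varphi$ everywhere, so $t\mapsto T^{D,V-\lambda}_t\varphi$ has period $1$. Therefore
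$$
h=\int_1^2T^{D,V-\lambda}_t\varphi\,dt
$$
satisfies $T^{D,V-\lambda}_th=h$ for all $t>0$, and it is positive in $D$. The upper bound in (a) follows from \eqref{upper}. For the lower bound, use Lemma~\ref{Lgeom}(1) to fix $r\le r_0$, independent of $\sigma$, with $|Q_k\cap D_\sigma\setminus D^r_\sigma|\le1/(2C_0)$ for all $k$. Since $\varphi\le C_0w_k$ in $Q_k$ and $\varphi=0$ in $D^c$, the integral of $\varphi$ over $Q_k\cap D^r_\sigma$ is at least $w_k/2$. As $V-\lambda\le0$, Lemma~\ref{Lgeom}(2) gives $h\ge c(r)w_k/2$ in $B_{r_0}(k)$. All the constants depend only on $d,s,\lambda$.
\end{proof}

For part (b) we need an inequality of Hardy type. Let $H$ be the self-adjoint operator in $L^2(D)$ with $e^{-tH}=T^{D,V-\lambda}_t$, and abbreviate $\mathsf B_k=B_{r_0}(k)$.

\begin{lemma}\label{Lhardy}
Let $d>2s$ and let \eqref{trans} hold. Then there is a constant $C$ such that for every $\varphi$ in the domain of $H$,
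$$
\Big(\frac1{|\mathsf B_0|}\int_{\mathsf B_0}\frac\varphi h\,dx\Big)^2\le C\,(H\varphi,\varphi).
$$
\end{lemma}

\begin{proof}
Put $\psi=\varphi/h$, and let $\psi_k$ be the mean of $\psi$ over $\mathsf B_k$. By the spectral theorem and the invariance of $h$,
$$
(H\varphi,\varphi)\ge(\varphi-e^{-H}\varphi,\varphi)=\frac12\iint_{D\times D} p_1^{D,V-\lambda}(x,y)h(x)h(y)(\psi(x)-\psi(y))^2\,dx\,dy .
$$
For $j\ne k$ let $J_{jk}=|j-k|^{-d-2s}$ if $s<1$, and $J_{jk}=\Ind_{\{|j-k|=1\}}$ if $s=1$, and put $J_{kk}=0$. On $\mathsf B_j\times\mathsf B_k$ we have $p_1^{D,V-\lambda}\ge p_1^D\ge cJ_{jk}$. This follows from Lemma~\ref{Lgeom}(2) if $s=1$, and from \eqref{jump} with $O_1=B_{2r_0}(j)$, $O_2=B_{2r_0}(k)$ if $s<1$. Hence, by Theorem~\ref{T1}(a) and Jensen's inequality,
$$
(H\varphi,\varphi)\ge c\sum_{j,k}J_{jk}w_jw_k(\psi_j-\psi_k)^2 .
$$
Let $\Lambda_n=\{k\in\Zd:\max_i|k_i|<2^n\}$, so that $\Lambda_0=\{0\}$. For $m\ge1$ let $e_m$ be the sum of $J_{jk}(\psi_j-\psi_k)^2$ over $(j,k)\in\Lambda_m^2\setminus\Lambda_{m-1}^2$. By \eqref{adm} we have $w_k\ge c\,\omega(2^m)$ on $\Lambda_m$, and so
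\begin{equation}\label{energy}
\sum_{m\ge1}\omega(2^m)^2e_m\le C\,(H\varphi,\varphi).
\end{equation}

Let $M_n$ be the mean of $\psi_k$ over $\Lambda_n$. We have
$$
\sum_{k\in\Lambda_n}(\psi_k-M_n)^2\le C2^{2sn}\sum_{j,k\in\Lambda_n}J_{jk}(\psi_j-\psi_k)^2 .
$$
For $s=1$ this is the discrete Poincar\'e inequality in a box. For $s<1$ it holds because the left hand side equals $\frac1{2|\Lambda_n|}\sum_{j,k\in\Lambda_n}(\psi_j-\psi_k)^2$, and $J_{jk}\ge c2^{-(d+2s)n}$ for distinct $j,k\in\Lambda_n$. Consequently,
$$
|M_{n-1}-M_n|\le C2^{-(d-2s)n/2}\sum_{m=1}^n\sqrt{e_m}.
$$
Moreover, $M_n^2\le C2^{-dn}\omega(2^n)^{-2}\norm\varphi_2^2\to0$ by \eqref{trans}. Summing over $n$ and using $d>2s$, we obtain
$$
|\psi_0|=|M_0|\le C\sum_{m\ge1}2^{-(d-2s)m/2}\sqrt{e_m}.
$$
The lemma now follows from the Cauchy-Schwarz inequality, \eqref{trans} and \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(b)]
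Write $S_t=T^{D,V+U-\lambda}_t$ and $h_t=S_th$. Since $h$ solves $\fL h+(V+U-\lambda)h=Uh$, we have
$$
\varphi_t:=h-h_t=\int_0^tS_r(Uh)\,dr .
$$
Thus $h_t$ decreases as $t\to\infty$ to a function $h_U$ with $0\le h_U\le h$. By dominated convergence $S_th_U=h_U$ for all $t$, so $h_U$ solves the required equation.

We show that $h_U$ is not trivial. As $U$ is bounded, $Uh\in L^2(D)$, and on this space $S_t=e^{-t(H+U)}$. Hence $\varphi_t$ is in the domain of $H$, and $(H+U)\varphi_t=Uh-S_t(Uh)\le Uh$. This gives $H\varphi_t\le Uh_t$. Since $0\le\varphi_t\le h$, we get $(H\varphi_t,\varphi_t)\le\int Uh_th\,dx$. Apply Lemma~\ref{Lhardy} to $\varphi_t$ and let $t\to\infty$. Since $Uh^2$ is integrable,
$$
\Big(1-\frac1{|\mathsf B_0|}\int_{\mathsf B_0}\frac{h_U}h\,dx\Big)^2\le C\int Uh_Uh\,dx .
$$
This excludes that $h_U=0$ almost everywhere. Therefore $h_U=S_1h_U>0$ in $D$.

Finally, let $\theta=\sup_Dh_U/h\le1$. Then $h_U=S_th_U\le\theta h_t\to\theta h_U$, and so $\theta=1$.
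\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
We first introduce the test functions used in the rest of the paper. For $R\ge1$ let
$$
\phi_R(x)=\jb{x/R}^{-\frac{d+s}2}.
$$
These functions belong to $L^2(\Rd)$ and increase to $1$ as $R\to\infty$.

\begin{lemma}\label{Ltest}
There is a constant $C=C(d,s)$ such that
$$
\Gamma\phi_R(x)\le CR^{-2s}\jb{x/R}^{-d-2s}\le CR^{-2s}\phi_R(x)^2 .
$$
\end{lemma}

\begin{proof}
By scaling it suffices to consider $\phi=\phi_1$. Put $r=\jb x/2$. For $|y|\le r$ we have $|\phi(x+y)-\phi(x)|\le C\phi(x)|y|/r$, and for $|y|>r$ we use $(\phi(x+y)-\phi(x))^2\le2\phi(x)^2+2\phi(x+y)^2$. Then \eqref{heat} gives
$$
\Gamma\phi(x)\le Cr^{-2s}\phi(x)^2+Cr^{-d-2s}\norm\phi_2^2\le C\jb x^{-d-2s}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Write $T_t=T^{D,W}_t$ and $z=\zeta^+$. We multiply the identity $\int_0^tT_rF\,dr=T_t\zeta-\zeta$ by $z\phi^2\in L^1(D)$ and integrate. We have $T_t\zeta\le T_tz$, and $(T_t(z\phi),z\phi)\le\norm{z\phi}_2^2$ because $\lambda^*(D,W)\ge0$. Using the symmetry of the kernel, we find
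\begin{align*}
\int_0^t\big(F,T_r(z\phi^2)\big)\,dr&\le(T_tz,z\phi^2)-(T_t(z\phi),z\phi)\\
&=\frac12\iint_{D\times D} p^{D,W}_t(x,y)z(x)z(y)(\phi(x)-\phi(y))^2\,dx\,dy\\
&\le t\,e^{t\norm W_\infty}\int z^2\,\Gamma\phi\,dx .
\end{align*}
In the last step we used $2z(x)z(y)\le z(x)^2+z(y)^2$ and $p^{D,W}_t(x,y)\le e^{t\norm W_\infty}p_t(x-y)$. Divide by $t$ and let $t\to0$. Strong continuity in $L^1(D)$ yields \eqref{cacc}.

If $F\ge c\zeta$ on $\{\zeta>0\}$, then \eqref{cacc} and Lemma~\ref{Ltest} give $c\norm{z\phi_R}_2^2\le CR^{-2s}\norm{z\phi_R}_2^2$. For large $R$ this forces $z=0$ almost everywhere, and hence everywhere, since $z$ is continuous in $D$.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
Assumption [KPP] is in force from now on. We proceed in three steps.
\begin{itemize}
\item[(1)] Lemma~\ref{Liter} sets up the monotone iteration and gives existence when $\lambda>\lambda^*(D)$.
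\item[(2)] Lemma~\ref{Lseries} turns $I(f)$ into a series. If the series diverges, Lemma~\ref{Lliou} provides a Liouville property, which yields part (a).
\item[(3)] If the series converges, Theorem~\ref{T1} supplies a family of ordered pairs of sub- and super-solutions, which yields part (b).
\end{itemize}

Fix $\kappa>\max_{[0,1]}|f'|$. For Borel functions $u:\Rd\to[0,1]$ put $\mathcal Ku=R_\kappa(f(u)+\kappa u)$. The map $\mathcal K$ preserves order.

\begin{lemma}\label{Liter}
Let $D$ be a domain.
\begin{itemize}
\item[(1)] Every solution of \eqref{P} satisfies $u\le1$.
\item[(2)] Suppose that $0\le\underline u\le\bar u\le1$, $\underline u\le\mathcal K\underline u$ and $\mathcal K\bar u\le\bar u$, and that $\underline u>0$ on a subset of $D$ of positive measure. Then \eqref{P} has a solution $u$ with $\underline u\le u\le\bar u$.
\item[(3)] If $\lambda>\lambda^*(D)$, then \eqref{P} has a solution.
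\end{itemize}
\end{lemma}

\begin{proof}
Let $M=\sup u$ and $\kappa'>\max_{[0,M]}|f'|$. Then $u=R_{\kappa'}(f(u)+\kappa'u)\le M+f(M)/\kappa'$. Hence $f(M)\ge0$, which gives (1).

In (2), the functions $\mathcal K^n\bar u$ decrease to a limit $u\ge\underline u$, and $u=\mathcal Ku$ by dominated convergence. Since $u\ge\mathcal K\underline u>0$ in $D$, Lemma~\ref{Lbasic}(1) shows that $u$ solves \eqref{P}.

For (3), take a bounded domain $O\subset D$ with $\lambda^*(O)<\lambda$, and let $\Phi$ be its principal eigenfunction. For small $\varepsilon>0$ we have $\varepsilon\Phi\le1$ and $f(\varepsilon\Phi)\ge\lambda^*(O)\varepsilon\Phi$. Since $T^D_t\Phi\ge e^{-t\lambda^*(O)}\Phi$, it follows that $\mathcal K(\varepsilon\Phi)\ge\varepsilon\Phi$. Now apply (2) with $\underline u=\varepsilon\Phi$ and $\bar u=1$.
\end{proof}

Let $d>2s$. We define $\omega_f:[1,\infty)\to(0,1]$ by the equation
\begin{equation}\label{omega}
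\omega_f(r)^4\,g(\omega_f(r))=\lambda\,r^{-2(d-s)} .
\end{equation}
The function $\omega_f$ decreases from $\omega_f(1)=1$ to $0$. It is admissible, since $(r^\beta\omega_f(r))^4=\lambda/g(\omega_f(r))$. For $n\ge0$ put
$$
\omega_n=\omega_f(2^n),\qquad g_n=g(\omega_n),\qquad \rho_n=2^{-(d-2s)n}\omega_n^{-2}.
$$
Then \eqref{omega} gives
\begin{equation}\label{rho}
2^{dn}\omega_n^2g_n=\lambda\rho_n,\qquad \lambda\,2^{-2sn}\rho_n^2=g_n .
\end{equation}

\begin{lemma}\label{Lseries}
We have $\sum_n\rho_n<\infty$ if and only if $I(f)<\infty$.
\end{lemma}

\begin{proof}
By \eqref{adm}, the series converges if and only if $\int_1^\infty r^{2s-d-1}\omega_f(r)^{-2}dr$ does. We have $\omega_f(r)^{-2}=1+2\int_{\omega_f(r)}^1q^{-3}dq$, and $\omega_f(r)<q$ is equivalent to $r^{2(d-s)}>\lambda/(q^4g(q))$. By Tonelli's theorem the integral equals
$$
\frac1{d-2s}\left(1+2\int_0^1\Big(\frac{q^4g(q)}\lambda\Big)^{\frac{d-2s}{2(d-s)}}\frac{dq}{q^3}\right).
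$$
The last integrand is a constant multiple of $g(q)^{\frac{d-2s}{2(d-s)}}q^{-1-\frac{2s}{d-s}}$, which is the integrand of $I(f)$.
\end{proof}

\begin{lemma}\label{Lliou}
Let $d>2s$, let \eqref{reg} hold, and let $\sum_n\rho_n=\infty$. Suppose that a Borel function $z:\Rd\to[0,1]$ satisfies
\begin{equation}\label{absorb}
\delta\int g(z)z^2\phi^2\,dx\le\int z^2\,\Gamma\phi\,dx
\end{equation}
for all bounded continuous $\phi\in L^2(\Rd)$. Then $z=0$ almost everywhere.
\end{lemma}

\begin{proof}
Put $E_n=\int g(z)z^2\phi_{2^n}^2\,dx<\infty$. Given integers $0\le m\le N$, we use \eqref{absorb} with
$$
\phi=\frac1S\sum_{n=m}^N\rho_n\phi_{2^n},\qquad S=\sum_{n=m}^N\rho_n .
$$
Note that $\phi\ge\phi_{2^m}$. Minkowski's inequality, Lemma~\ref{Ltest} and \eqref{rho} give
\begin{equation}\label{gam}
\sqrt{\Gamma\phi(x)}\le\frac CS\sum_{n=m}^N\sqrt{g_n}\,\jb{2^{-n}x}^{-\frac{d+2s}2}.
\end{equation}
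Here and below the constants depend only on $d,s$ and $f$. Let $K\ge1$. If $z>K\omega_i$, then $g(z)\ge K^\delta g_i$ by \eqref{reg}. So for every $i\ge0$,
\begin{equation}\label{split}
z\le K\omega_i+K^{-\delta/2}z\sqrt{g(z)/g_i}.
\end{equation}
On the set $A_j=\{2^j\le\jb x<2^{j+1}\}$, $j\ge0$, we have $\jb{2^{-n}x}\ge2^{(j-n)^+}$. We multiply \eqref{gam} by $z$ and use \eqref{split}, with $i=n\wedge j$, in the $n$th term. This shows that on $A_j$
$$
z\sqrt{\Gamma\phi}\le\frac CS\Big(KY_j+K^{-\delta/2}Z_j\,z\sqrt{g(z)}\,\phi_{2^N}\Big),
$$
where
$$
Y_j=\sum_{n=m}^N\omega_{n\wedge j}\sqrt{g_n}\,2^{-\frac{d+2s}2(j-n)^+},\qquad
Z_j=\sum_{n\ge0}\sqrt{g_n/g_{n\wedge j}}\;2^{-\frac s2(j-n)^+}.
$$

For $n>j$, \eqref{reg} gives $g_n/g_j\le(\omega_n/\omega_j)^\delta$, and then \eqref{omega} gives $(g_n/g_j)^{1+4/\delta}\le2^{-2(d-s)(n-j)}$. Hence $Z_j\le C$. Next, by \eqref{rho} and the bound $\omega_j\le2^{\beta(n-j)}\omega_n$ for $j<n$,
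$$
2^{dj/2}Y_j\le\sqrt\lambda\sum_{n=m}^N2^{-\frac s2|j-n|}\sqrt{\rho_n}.
$$
Since $|A_j|\le C2^{dj}$, Young's convolution inequality yields $\sum_j|A_j|Y_j^2\le CS$. Thus \eqref{absorb} implies
$$
E_m\le C_*\big(K^2S^{-1}+K^{-\delta}S^{-2}E_N\big),
$$
with $C_*$ independent of $m,N,K$. Choosing $K=\max\{1,(2C_*S^{-2})^{1/\delta}\}$, we arrive at
\begin{equation}\label{iter}
E_m\le\tfrac12E_N+C\big(S^{-1}+S^{-\gamma}\big),\qquad\gamma=1+\frac4\delta .
\end{equation}

It remains to iterate. Fix $m_0\ge0$, $M\ge1$, and $\theta\in(0,1)$ with $\theta^\gamma>\frac12$. Given $m_i$, let $m_{i+1}$ be the least $N\ge m_i$ with $\sum_{n=m_i}^N\rho_n\ge M\theta^i$. It exists because the series diverges. By minimality, $\sum_{m_0\le n<m_i}\rho_n\le M/(1-\theta)$ for all $i$. Using divergence once more, we see that the sequence $(m_i)$ is bounded. Now \eqref{iter} gives
$$
E_{m_0}\le2^{-i}E_{m_i}+\frac CM\sum_{l\ge0}(2\theta^\gamma)^{-l}.
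$$
Letting $i\to\infty$ and then $M\to\infty$, we conclude that $E_{m_0}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(a)]
Existence for $\lambda>\lambda^*(D)$ is Lemma~\ref{Liter}(3). Let $v$ be a solution of \eqref{P}. If $\lambda>\lambda^*(D)$, let $u$ be any solution of \eqref{P}, and if $\lambda\le\lambda^*(D)$, let $u=0$. In both cases it suffices to show that $z=(v-u)^+$ vanishes almost everywhere, since solutions are continuous in $D$.

Put $W=g(u)-\lambda$. Then $\lambda^*(D,W)\ge0$, by Lemma~\ref{Lbasic}(3) in the first case and by assumption in the second. The difference $\zeta=v-u$ solves
$$
\fL\zeta+W\zeta=-F,\qquad F=(g(v)-g(u))\,v,
$$
and so \eqref{cacc} applies.

Suppose that $d>2s$, $f$ is regular and $I(f)=\infty$. Where $v>u$, \eqref{reg} and the concavity of $t\mapsto t^\delta$ give
$$
F\ge g(v)\big(1-(u/v)^\delta\big)v\ge\delta g(v)(v-u)\ge\delta g(z)z .
$$
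Hence \eqref{absorb} holds, and $z=0$ by Lemmas~\ref{Lseries} and \ref{Lliou}.

Suppose now that $d=2$ and $s=1$. By \eqref{cacc} and Lemma~\ref{Ltest},
\begin{equation}\label{plane}
\int Fz\phi_R^2\,dx\le CR^{-2}\int z^2\phi_R^2\,dx\le C,
\end{equation}
so the non-negative function $Fz$ is integrable. Let $\varepsilon>0$. As $g$ is continuous and strictly increasing on $[0,1]$, $Fz$ has a positive lower bound on $\{z>\varepsilon\}$. This set therefore has finite measure. Letting $R\to\infty$ in the first inequality of \eqref{plane}, we get $\int Fz\,dx\le C\varepsilon^2$. Thus $Fz=0$ almost everywhere, and so $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(b)]
A dilation of the domain multiplies $f$ and $\lambda^*(D)$ by the same constant, and this does not affect the finiteness of $I(f)$. We may therefore assume that $\lambda>1+\lambda^*(B_{1/4})$. With the constants of Theorem~\ref{T1}, put
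$$
a_*=\frac1{2C_1},\qquad\vartheta=\min\{1,\,g(a_*c_1/2)\}>0 .
$$
For $\varepsilon\in(0,1]$ consider the admissible function
$$
\omega(r)=r^{-\beta}+\varepsilon\,\omega_f(r).
$$
Since $r^{-\beta}\le\omega_f(r)$, we have $\varepsilon\omega_f\le\omega\le2\omega_f$. In particular, \eqref{trans} holds by Lemma~\ref{Lseries}. Let either $V=0$ or $V=\vartheta\Ind_{\mathsf B_0}$, and let $D$ and $h$ be given by Theorem~\ref{T1}.

We first construct the solutions. For $a\in[a_*/2,a_*]$ put $\bar u=ah$ and $U=g(\bar u)$. By Theorem~\ref{T1}(a),
$$
\bar u(x)\le\omega_f(\jb x)\le1\ \text{ in }\Rd,\qquad\bar u\ge a_*c_1/2\ \text{ in }\mathsf B_0 .
$$
The second bound gives $V\le U$, and hence
$$
\bar u=R_\kappa\big((\kappa+\lambda-V)\bar u\big)\ge R_\kappa\big((\kappa+\lambda-U)\bar u\big)=\mathcal K\bar u .
$$
The first bound and \eqref{rho} give
$$
\int Uh^2\,dx\le C\sum_{n\ge0}2^{dn}g_n\omega_n^2=C\lambda\sum_{n\ge0}\rho_n<\infty .
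$$
So Theorem~\ref{T1}(b) applies, and we put $\underline u=ah_U$. Then $0<\underline u\le\bar u$ in $D$, so that $g(\underline u)\le U$ and
$$
\underline u=R_\kappa\big((\kappa+\lambda-V-U)\underline u\big)\le\mathcal K\underline u .
$$
By Lemma~\ref{Liter}(2), problem \eqref{P} has a solution $u_a$ with $ah_U\le u_a\le ah$. It tends to zero at infinity, and
$$
\sup_D\frac{u_a}h=a .
$$
Hence the solutions $u_a$, $a\in[a_*/2,a_*]$, are pairwise distinct.

It remains to locate $\lambda^*(D)$. Let $V=0$. Then $\lambda^*(D)\ge\lambda$ by Lemma~\ref{Lbasic}(3). If the inequality were strict, Theorem~\ref{T2} with $W=-\lambda^*(D)$, $\zeta=h$ and $F=(\lambda^*(D)-\lambda)h$ would give $h\le0$. Thus $\lambda^*(D)=\lambda$.

Let $V=\vartheta\Ind_{\mathsf B_0}$, and suppose that $\lambda^*(D)\ge\lambda$. We apply Theorem~\ref{T2} with $W=-\lambda$, $\zeta=h$ and $F=Vh$. By Theorem~\ref{T1}(a) and Lemma~\ref{Ltest}, for all $R\ge1$,
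$$
\vartheta c_1^2\int_{\mathsf B_0}\phi_1^2\,dx\le\int Vh^2\phi_R^2\,dx
\le CR^{-2s}\int\big(|x|^{s-d}+\varepsilon^2\big)\jb{x/R}^{-d-2s}dx\le C\big(R^{-s}+\varepsilon^2R^{d-2s}\big).
$$
Neither the left hand side nor $C$ depends on $\varepsilon$ or $R$. Taking first $R$ large and then $\varepsilon$ small, we reach a contradiction. Hence $\lambda^*(D)<\lambda$ for all small $\varepsilon$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T4}}
The last result follows from the maximum principle contained in Theorem~\ref{T2}.

\begin{proof}
Put $W=-\mu'(\lambda-g(u))$. Then $\lambda^*(D,W)\ge0$ by Lemma~\ref{Lbasic}(3), and $\zeta=v-u$ solves $\fL\zeta+W\zeta=-F$, where
$$
F=\big[(\mu'-\mu)(\lambda-g(u))+\mu(g(v)-g(u))\big]\,v .
$$
Since $g'(1)=-f'(1)>0$, there are $q_0\in(0,1)$ and $c_0>0$ such that $g'\ge c_0$ on $[q_0,1]$. At a point where $\zeta>0$, both terms in the bracket are non-negative. If $u\le q_0$ at such a point, then $F\ge(\mu'-\mu)(\lambda-g(q_0))\zeta$, and if $u>q_0$, then $F\ge\mu c_0q_0\zeta$. Theorem~\ref{T2} now gives $v\le u$.

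Suppose that $(P_\mu)$ has two different solutions. By continuity we can label them $u_1,u_2$ and find $(x_\mu,q_\mu)\in\mathbb Q^d\times\mathbb Q$ such that $u_1(x_\mu)<q_\mu<u_2(x_\mu)$. By the first part, for $\mu'>\mu$ every solution of $(P_{\mu'})$ exceeds $q_\mu$ at $x_\mu$. Hence the map $\mu\mapsto(x_\mu,q_\mu)$ is injective, and the set of such $\mu$ is at most countable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} M.T. Barlow, On the Liouville property for divergence form operators, \emph{Canad. J. Math.} \textbf{50} (1998), 487--496.

\bibitem{Be} H. Berestycki, Le nombre de solutions de certains probl\`emes semi-lin\'eaires elliptiques, \emph{J. Funct. Anal.} \textbf{40} (1981), 1--29.

\bibitem{BCN} H. Berestycki, L. Caffarelli and L. Nirenberg, Further qualitative properties for elliptic equations in unbounded domains, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} \textbf{25} (1997), 69--94.

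\bibitem{BG1} H. Berestycki and C. Graham, Reaction-diffusion equations in the half-space, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} \textbf{39} (2022), 1053--1095.

\bibitem{BG2} H. Berestycki and C. Graham, The steady states of strong-KPP reactions in general domains, \emph{J. Eur. Math. Soc.}; arXiv preprint, 2022.

\bibitem{BG3} H. Berestycki and C. Graham, A stable-compact method for qualitative properties of semilinear elliptic equations, \emph{Arch. Ration. Mech. Anal.}

\bibitem{BGW} H. Berestycki, C. Graham and J. Wei, Uniqueness and multiplicity for semilinear elliptic problems in unbounded domains, arXiv preprint, 2025.

\bibitem{BHR} H. Berestycki, F. Hamel and L. Rossi, Liouville-type results for semilinear elliptic equations in unbounded domains, \emph{Ann. Mat. Pura Appl.} \textbf{186} (2007), 469--507.

\bibitem{BRR} H. Berestycki, J.-M. Roquejoffre and L. Rossi, The periodic patch model for population dynamics with fractional diffusion, \emph{Discrete Contin. Dyn. Syst. Ser. S} \textbf{4} (2011), 1--13.

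\bibitem{BL} A. Biswas and J. L\H{o}rinczi, Ambrosetti-Prodi type results for Dirichlet problems of fractional Laplacian-like operators, \emph{Integral Equations Operator Theory} \textbf{92} (2020); arXiv preprint, 2018.

\bibitem{BGR} K. Bogdan, T. Grzywny and M. Ryznar, Heat kernel estimates for the fractional Laplacian with Dirichlet conditions, \emph{Ann. Probab.} \textbf{38} (2010), 1901--1923.

\bibitem{Br} H. Brezis, Semilinear equations in $\mathbb R^N$ without condition at infinity, \emph{Appl. Math. Optim.} \textbf{12} (1984), 271--282.

\bibitem{BO} H. Brezis and L. Oswald, Remarks on sublinear elliptic equations, \emph{Nonlinear Anal.} \textbf{10} (1986), 55--64.

\bibitem{CS} Z.-Q. Chen and R. Song, Intrinsic ultracontractivity and conditional gauge for symmetric stable processes, \emph{J. Funct. Anal.} \textbf{150} (1997), 204--239.

\bibitem{CZ} K.L. Chung and Z. Zhao, \emph{From Brownian Motion to Schr\"odinger's Equation}, Springer, 1995.

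\bibitem{GG} N. Ghoussoub and C. Gui, On a conjecture of De Giorgi and some related problems, \emph{Math. Ann.} \textbf{311} (1998), 481--491.

\bibitem{Ji} W. Ji, Uniqueness and nonuniqueness of positive bounded solutions for semilinear Dirichlet problems in epigraphs, arXiv:2611.40641, 2026.

\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{Ni} W.-M. Ni, On the elliptic equation $\Delta u+K(x)u^{(n+2)/(n-2)}=0$, its generalizations, and applications in geometry, \emph{Indiana Univ. Math. J.} \textbf{31} (1982), 493--529.

\bibitem{Pi} R.G. Pinsky, \emph{Positive Harmonic Functions and Diffusion}, Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
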